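\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}[1]{\mathbf{1}\left(#1\right)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\good}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Distributed Sampling without Burn-in\\
(A Short Proof of Optimal Mixing with Fewer Colors)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the distributed sampling of proper $q$-colorings of a graph with $n$ vertices and maximum degree $\Delta$. Feng, Hayes and Yin proved that their Lazy Local Metropolis algorithm mixes in $O(\log n)$ rounds when $q\ge(2+\delta)\Delta$, and also when $q\ge(\alpha^*+\delta)\Delta$, $\alpha^*\approx1.763$, if $\Delta$ is large and the girth is at least $9$. The second result rests on a long analysis of how the chain becomes locally uniform from a worst-case start.

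We give a short, self-contained proof that avoids this analysis. We couple the chain with a stationary copy, and use one operator-norm estimate to show that the stationary copy is locally uniform at almost every point of every space-time path leading to a given vertex. The proof needs no auxiliary chain, no burn-in phase and no path coupling. For any constant $\delta>0$, it gives $O(\log n)$ mixing in both of these cases:
\begin{itemize}
\item the graph is arbitrary and $q\ge(2+\delta)\Delta$;
\item the graph is triangle-free, $\Delta\ge\Delta_0(\delta)$ and $q\ge(\alpha^*+\delta)\Delta$.
\end{itemize}
\end{abstract}

\section{Introduction}
Sampling a random proper $q$-coloring of a graph $G$ with $n$ vertices and maximum degree $\Delta$ is a standard test of methods for analyzing Markov chains. The Glauber dynamics, which recolors one vertex per step, mixes in $O(n\log n)$ steps when $q\ge(2+\delta)\Delta$~\cite{Jer95,SS97}. On graphs without short cycles, the constant $2$ can be lowered to the root $\alpha^*\approx1.763$ of $\alpha^*=\e^{1/\alpha^*}$. The reason is that a typical coloring leaves at least about $q\e^{-\Delta/q}$ colors available at a vertex, whereas the worst coloring leaves $q-\Delta$. This property is known as \emph{local uniformity}.

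In the distributed version of the problem, $G$ is also the communication network and time is counted in synchronous rounds. Feng, Sun and Yin~\cite{FSY17} gave an $O(\log n)$-round sampler for $q\ge(2+\sqrt2+\delta)\Delta$, together with an $\Omega(\log n)$ lower bound. Feng, Hayes and Yin~\cite{FHY18} added laziness to that sampler and reached both thresholds, $2$ and $\alpha^*$, in $O(\log n)$ rounds. Fischer and Ghaffari~\cite{FG18} reached the first independently. The first threshold follows from a one-step path coupling. The second is much harder, and we know of no proof other than the one in~\cite{FHY18}. Three lines of work bear on it.

\vspace{6pt}
\noindent\emph{Burn-in:}
Dyer and Frieze~\cite{DF03} proposed proving that the chain acquires local uniformity from any initial coloring. Dyer, Frieze, Hayes and Vigoda~\cite{DFHV13} and Hayes~\cite{Hay13} carried this out for constant degree, and Jain, Mizgerd and Vigoda~\cite{JMV26} recently extended it to the single-site Metropolis chain. The proof in~\cite{FHY18} takes the same route. It establishes local uniformity for a non-reversible auxiliary chain on a partly directed graph, transfers it to the real chain through a hierarchy of bad events, and then controls the spread of a disagreement through a burn-in phase and a contraction phase.

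\vspace{6pt}
\noindent\emph{Coupling with the stationary distribution:}
Hayes and Vigoda~\cite{HV06} observed that only one of the two coupled chains has to be locally uniform, and that this chain can be taken to be stationary. Local uniformity then becomes an easy computation on any triangle-free graph. However, they need it at all vertices simultaneously, which requires $q=\Omega(\log n)$. With fewer colors some vertices will be exceptional, and the disagreements might gather at exactly those vertices.

\vspace{6pt}
\noindent\emph{Spectral methods:}
Spectral independence gives polynomial mixing of the Glauber dynamics above $\alpha^*$ on triangle-free graphs~\cite{CGSV21,FGYZ21}. Recent work proves optimal spectral gaps with fewer colors, at girth five~\cite{CL26} and on general graphs~\cite{LO26,Yan26}. These results concern single-site chains. Moreover, for a parallel chain, a constant spectral gap by itself guarantees only $O(n\log q)$ rounds.

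\subsection{Main results}
We give a new proof of the two main theorems of~\cite{FHY18}. In both, the initial coloring is arbitrary and may be improper.

\begin{theorem}\label{thm:main1}
Fix $\delta>0$. On any graph with $q\ge(2+\delta)\Delta$, the Lazy Local Metropolis algorithm comes within total variation distance $\epsilon$ of a uniform proper $q$-coloring after $O_\delta(\log n+\log\frac1\epsilon)$ rounds.
\end{theorem}

\begin{theorem}\label{thm:main2}
For each $\delta>0$ there is $\Delta_0(\delta)$ such that the same conclusion holds on any triangle-free graph with $\Delta\ge\Delta_0(\delta)$ and $q\ge(\alpha^*+\delta)\Delta$.
\end{theorem}

Theorem~\ref{thm:main2} is stronger than the original, which assumes girth at least $9$. The algorithm has one tuning parameter, the activeness $p$. For Theorem~\ref{thm:main2} we use the value chosen in~\cite{FHY18}. For Theorem~\ref{thm:main1} we use $\min\{\delta/5,1/2\}$ where they use $\min\{\delta/3,1/2\}$.

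Our proof follows Hayes and Vigoda in coupling with a stationary chain, but it tolerates exceptional vertices. The key observation is that one step overwrites the colors of a constant fraction of the neighbors of a vertex $v$, and the rest of the graph keeps no trace of the old colors. It follows that the transition operator, restricted to colorings in which $v$ is exceptional, has norm $\Delta^{-\omega(1)}$. Norms multiply over time, and there are only $\Delta^{O(T)}$ space-time paths of length $T$ along which a disagreement can reach a given vertex. So with high probability none of these paths meets more than a small fraction of exceptional points, and the coupling contracts.

Several ingredients are borrowed. The exchange of colors in our coupling is due to Jerrum~\cite{Jer95}. Its one-sided analysis, and the count of missing colors in~\eqref{eq:mean}, follow~\cite[Lemmas 2.1 and 2.3]{HV06} and~\cite{DF03}. Lemma~\ref{lem:erasure} is a standard kind of small-set expansion estimate (see~\cite{OD14}); Fourier analysis on a neighborhood is also used, to bound spectral gaps, in~\cite{CL26}. Bounding repeated visits by a product of norms comes from expander walks~\cite{AKS87,AFWZ95}, and following disagreements along paths comes from disagreement percolation~\cite{vdB93}. What we believe to be new is Lemma~\ref{lem:norm} and its use in place of burn-in. The only results we use without proof are two textbook concentration inequalities.

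\paragraph{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:alg} fix notation and recall the algorithm. Section~\ref{sec:general} constructs the coupling and deduces Theorem~\ref{thm:main1}. Section~\ref{sec:uniformity} treats the stationary chain, and Section~\ref{sec:final} combines the two to prove Theorem~\ref{thm:main2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph colorings}
Throughout, $G=(V,E)$ has $n$ vertices and maximum degree $\Delta<q$, and
\[
r\triangleq\Delta/q .
\]
We write $\Gamma(v)$ for the neighborhood of $v$, and $B_2(v)$ for the set of vertices within distance $2$ of $v$, so that $|B_2(v)|\le\Delta^2+1$. A \emph{coloring} is any $X\in[q]^V$. It is \emph{proper} if adjacent vertices have different colors, and $\mu$ is the uniform distribution on proper colorings. For $S\subseteq V$ put $X(S)=\{X(u)\mid u\in S\}$. The colors \emph{available} at $v$ form the set $A(X,v)=[q]\setminus X(\Gamma(v))$. Two colorings disagree on the set $X\oplus Y=\{v\mid X(v)\ne Y(v)\}$.

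\subsection{Mixing rate and coupling}
The \emph{mixing rate} $\tau(\epsilon)$ of a chain $(X_t)$ on colorings is the least $T$ such that $d_{\mathrm{TV}}(X_T,\mu)\le\epsilon$ for every initial coloring. If $(X_t)$ is coupled with a process $(Y_t)$ for which $Y_T\sim\mu$, then
\begin{equation}\label{eq:coupling}
d_{\mathrm{TV}}(X_T,\mu)\le\Pr[X_T\neq Y_T]\le\sum_{v\in V}\Pr[v\in X_T\oplus Y_T].
\end{equation}

\subsection{Concentration inequalities}
We use the following forms of the bounds of Chernoff~\cite{MU05} and McDiarmid~\cite{McD89}.
\begin{itemize}
\item If $Z$ is a sum of independent 0-1 variables and $\E{Z}\le m$, then $\Pr[Z\ge2m]\le\e^{-m/3}$.
\item If $Z$ is a function of at most $m$ independent variables, and changing any one of them changes $Z$ by at most $1$, then $\Pr[Z\le\E{Z}-s]\le\e^{-2s^2/m}$ for all $s>0$.
\end{itemize}

\section{The Lazy Local Metropolis Algorithm}\label{sec:alg}
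The algorithm of~\cite{FHY18} runs the following Markov chain with \emph{activeness} $p\in(0,1)$. A step $X\to X'$ takes one round.
\begin{itemize}
\item The vertices independently draw \emph{proposals} $c(v)\in[q]\cup\{\bot\}$. Each color has probability $p/q$, and $\bot$ has probability $1-p$. We call $v$ \emph{active} if $c(v)\ne\bot$.
\item A vertex $v$ \emph{accepts} if
\begin{equation}\label{eq:rule}
c(v)\in A(X,v)\qquad\text{and}\qquad c(u)\notin\{c(v),X(v)\}\ \text{ for all }u\in\Gamma(v).
\end{equation}
In that case $X'(v)=c(v)$, and otherwise $X'(v)=X(v)$.
\end{itemize}
Rule~\eqref{eq:rule} collects at $v$ the checks that~\cite{FHY18} performs on the edges incident to $v$. We need only one general fact about the chain. It is known from~\cite{FHY18}, and we include a proof.

\begin{lemma}\label{lem:stationary}
If $Y\sim\mu$ and $Y\to Y'$ is a step of the chain, then $Y'\sim\mu$.
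\end{lemma}
\begin{proof}
Given a proper coloring $Y$ and proposals $c$, let $S(v)=\{Y(v),c(v)\}\setminus\{\bot\}$. An active vertex $v$ accepts exactly when $S(v)\cap S(u)=\emptyset$ for all $u\in\Gamma(v)$. In particular $Y'$ is proper. Exchanging $Y(v)$ and $c(v)$ at every accepting vertex turns $(Y,c)$ into a pair $(Y',c')$ with the same active vertices and the same sets $S(v)$, and hence with the same accepting vertices. The map $(Y,c)\mapsto(Y',c')$ is therefore an involution. It preserves probability, because the probability of a pair depends only on its number of active vertices.
\end{proof}

\section{Mixing on General Graphs}\label{sec:general}
The explicit form of Theorem~\ref{thm:main1} is as follows.

\begin{theorem}\label{thm:general}
If $q\ge(2+\delta)\Delta$ and $p=\min\{\frac\delta5,\frac12\}$, then $\tau(\epsilon)\le\left\lceil\frac{2+\delta}{p^2}\ln\frac n\epsilon\right\rceil$.
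\end{theorem}

Both main theorems use the same coupling. It is defined for all pairs of colorings and treats the vertices independently.

\paragraph{The coupling:}
Given colorings $X$ and $Y$, put $d(v)=|\Gamma(v)\cap(X\oplus Y)|$ and
\[
O^X_v=A(X,v)\setminus A(Y,v),\qquad O^Y_v=A(Y,v)\setminus A(X,v).
\]
Each color in these sets is carried by a neighbor of $v$ that lies in $X\oplus Y$, so both have size at most $d(v)$. By a fixed rule, match every color of the smaller set with a distinct color of the other. Let $\pi_v$ be the involution of $[q]\cup\{\bot\}$ that exchanges matched colors and fixes everything else. The chain $Y$ draws fresh proposals $c_Y$, and the chain $X$ uses $c_X(v)=\pi_v(c_Y(v))$. Each $\pi_v$ permutes $[q]$, so both chains take a correct step.

\medskip
Let $N$ be the adjacency matrix of $G$ divided by $q$. For $a\in[0,1]$ define
\[
M_a\triangleq\bigl(1-p(1-4pr)a\bigr)I+pN+4p^2N^2 .
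\]
We always have $4pr\le1$. Then $M_a$ is nonnegative, $M_a(v,u)=0$ for $u\notin B_2(v)$, and every row sum of $M_a$ is at most
\begin{equation}\label{eq:rowsum}
\rho(a)\triangleq1-p\left((1-4pr)a-r-4pr^2\right).
\end{equation}

\begin{lemma}\label{lem:step}
Assume $4pr\le1$. For all colorings $X,Y$ and every vertex $v$ with $|A(Y,v)|\ge aq$, the coupled step satisfies
\[
\Pr[v\in X'\oplus Y']\le\sum_{u\in X\oplus Y}M_a(v,u).
\]
\end{lemma}
\begin{proof}
The right-hand side equals
\[
\bigl(1-p(1-4pr)a\bigr)\one{v\in X\oplus Y}+\frac pq\,d(v)+\frac{4p^2}{q^2}\sum_{u\in\Gamma(v)}d(u).
\]
Let $C=A(X,v)\cap A(Y,v)$. The map $\pi_v$ fixes every color of $C$, and $|C|\ge aq-d(v)$.

\textbf{Case 1: $X(v)\ne Y(v)$.} With probability $p|C|/q$, the vertex $v$ proposes one and the same color $b\in C$ in both chains. Both chains accept it unless some neighbor $u$ has $c_X(u)\in\{b,X(v)\}$ or $c_Y(u)\in\{b,Y(v)\}$, which has conditional probability at most $4p\Delta/q=4pr$. Hence
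\[
\Pr[X'(v)=Y'(v)]\ge\frac{p|C|}{q}(1-4pr)\ge p(1-4pr)a-\frac pq\,d(v).
\]

\textbf{Case 2: $X(v)=Y(v)$.} A disagreement at $v$ requires $v$ to accept in at least one chain. This leaves two possibilities.
\begin{itemize}
\item Either $c_X(v)\in O^X_v$ or $c_Y(v)\in O^Y_v$. Equivalently, $c_Y(v)\in\pi_v(O^X_v)\cup O^Y_v$. By the choice of the matching, one of these two sets contains the other. So this has probability at most $p\,d(v)/q$.
\item The proposals are $c_X(v)=c_Y(v)=b\in C$, and exactly one chain accepts. Then some neighbor $u$ has $c_X(u)\ne c_Y(u)$, with one of these two colors in $\{b,X(v)\}$. The color $X(v)=Y(v)$ is available at $u$ in neither coloring, so $\pi_u$ fixes it. Therefore $b\in\{c_X(u),c_Y(u)\}$. Since $\pi_u$ moves at most $2d(u)$ colors and the proposals at $u$ and $v$ are independent, this has probability at most $\frac{2p\,d(u)}{q}\cdot\frac{2p}{q}$ for each $u\in\Gamma(v)$.\qedhere
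\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the coupling from an arbitrary $X_0$ and from $Y_0\sim\mu$. Lemma~\ref{lem:step} always applies with $a=1-r$. Since $r\le1/(2+\delta)$ and $\delta\ge5p$,
\[
\rho(1-r)=1-p(1-2r-4pr)\le1-p\,\frac{\delta-4p}{2+\delta}\le1-\frac{p^2}{2+\delta}.
\]
By induction, $\max_v\Pr[v\in X_t\oplus Y_t]\le\rho(1-r)^t$. Now apply Lemma~\ref{lem:stationary} and~\eqref{eq:coupling}.
\end{proof}

\section{Local Uniformity for the Stationary Chain}\label{sec:uniformity}
To go below $2\Delta$ colors, we want to use Lemma~\ref{lem:step} with $a$ close to $\e^{-r}$. We give a name to the vertices at which this is not possible.

\begin{definition}
A vertex $v$ is \emph{crowded} in a coloring $Y$ if $|A(Y,v)|<(\e^{-r}-4p)q$.
\end{definition}

\begin{theorem}\label{thm:uniformity}
For each $0<p\le\frac1{100}$ there is $\Delta_1(p)$ with the following property. Let $G$ be triangle-free, $\Delta\ge\Delta_1(p)$ and $q\ge\frac74\Delta$, and let $(Y_t)$ be the chain started from $Y_0\sim\mu$. Then for all times $t_1<\dots<t_m$ and all vertices $v_1,\dots,v_m$,
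\[
\Pr[\,v_i\text{ is crowded in }Y_{t_i}\text{ for every }i\,]\le\exp(-m\Delta^{1/3}).
\]
\end{theorem}

We work with real functions on proper colorings, with the norm $\|f\|^2=\mathbb{E}_{Y\sim\mu}[f(Y)^2]$. Let $P$ be the transition operator, $(Pg)(y)=\E{g(Y')\mid Y=y}$. Let $\Pi_v$ be multiplication by the indicator that $v$ is crowded. The theorem reduces to a statement about a single step.

\begin{lemma}\label{lem:norm}
Under the hypotheses of Theorem~\ref{thm:uniformity}, every vertex $v$ satisfies $\|\Pi_vP\|\le\exp(-\Delta^{1/3})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:uniformity}]
Put $Q_t=\Pi_{v_i}P$ if $t=t_i$, and $Q_t=P$ for all other $t$. By the Markov property, the probability in question is the $\mu$-average of $Q_0Q_1\cdots Q_{t_m}\mathbf{1}$, so it is at most $\prod_t\|Q_t\|$. Jensen's inequality and Lemma~\ref{lem:stationary} give $\|P\|\le1$, and Lemma~\ref{lem:norm} bounds the other $m$ factors.
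\end{proof}

\subsection{Erasing random coordinates}
A function supported on a rare event loses almost all of its norm when a random set of coordinates is averaged out.

\begin{lemma}\label{lem:erasure}
Let $\xi$ be uniform on $\prod_{u\in J}L_u$, where $|J|\le q$ and $\emptyset\ne L_u\subseteq[q]$. Let $R\subseteq J$ be independent of $\xi$ and contain each $u$ independently with probability at least $\theta$. Let $F$ be a real function with $\Pr[F(\xi)\ne0]\le\beta$, and let $F_R$ be the average of $F$ over the coordinates in $R$. Then for every integer $k\ge1$,
\[
\E{F_R(\xi)^2}\le\left(q^{2k}\beta+(1-\theta)^k\right)\E{F(\xi)^2}.
\]
\end{lemma}
\begin{proof}
Identify each $L_u$ with a cyclic group, and expand $F=\sum_\chi\widehat F(\chi)\chi$ in the characters of the product group. Let $|\chi|$ be the number of coordinates on which $\chi$ depends. Averaging over $R$ kills $\chi$ if one of these coordinates lies in $R$, and leaves it unchanged otherwise. By Parseval's identity,
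\[
\E{F_R(\xi)^2}\le\sum_\chi(1-\theta)^{|\chi|}\,|\widehat F(\chi)|^2 .
\]
The terms with $|\chi|>k$ sum to at most $(1-\theta)^k\,\E{F(\xi)^2}$. There are at most $(1+|J|(q-1))^k\le q^{2k}$ other terms. For each of them, Cauchy--Schwarz gives $|\widehat F(\chi)|^2\le\E{|F(\xi)|}^2\le\beta\,\E{F(\xi)^2}$.
\end{proof}

\subsection{Proof of the norm bound (Lemma~\ref{lem:norm})}
Let $Y\sim\mu$, and let $Y\to Y'$ be a step with proposals $c$. Given $g$, put $f=\Pi_vPg$. Then $\|f\|^2=\E{f(Y)g(Y')}$, so it suffices to prove
\begin{equation}\label{eq:goal}
\E{f(Y)g(Y')}\le\exp(-\Delta^{1/3})\,\|f\|\,\|g\|.
\end{equation}
We use only that $f(Y)=0$ when $v$ is not crowded in $Y$. Below, ``large $\Delta$'' means large in terms of $p$ alone.

\paragraph{Accepting neighbors are erased.}
Let $U=\Gamma(v)$. This is an independent set, which is our only use of triangle-freeness. For $u\in U$ define the list
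\[
L_u=A(Y,u)\setminus\{c(w)\mid w\in\Gamma(u)\},
\]
which depends only on the colors and proposals outside $U$. Put
\[
J=\{u\in U\mid Y(u)\in L_u\},\qquad R=\{u\in J\mid c(u)\in L_u\}.
\]
By~\eqref{eq:rule}, $R$ is exactly the set of vertices of $U$ that accept.

Let $\F$ reveal the proposals outside $U$, the set $J$, and the colors $Y(w)$ for all $w\notin J$. Given the colors and proposals outside $U$, the colors $Y(u)$, $u\in U$, are independent and uniform on the sets $A(Y,u)$. The rest of $\F$ constrains each of them separately. Hence, given $\F$, the vector $\xi=(Y(u))_{u\in J}$ is uniform on $\prod_{u\in J}L_u$. The proposals on $U$ keep their original law and are independent of $\xi$.

No neighbor of $u\in J$ proposes a color of $L_u$. So whether a vertex outside $U$ accepts does not depend on $\xi$. The colors on $R$ are overwritten. Therefore:
\begin{equation}\label{eq:erased}
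\text{given $\F$, the coloring $Y'$ is a function of $(c(u))_{u\in U}$ and $(\xi_u)_{u\in J\setminus R}$.}
\end{equation}

\paragraph{Typical proposals.}
Let $\good$ be the event that each $u\in U$ has at most $2p\Delta$ active neighbors and that $|Y(U\setminus J)|\le2p\Delta$. It is determined by $\F$.

Fix $Y$. The number of active neighbors of $u$ is a sum of independent 0-1 variables with mean at most $p\Delta$. Since $Y$ is proper, each $u\in U\setminus J$ has a neighbor that proposes $Y(u)$. So $|Y(U\setminus J)|$ is at most the number of vertices $w$ with $c(w)\in Y(\Gamma(w)\cap U)$. This number is also a sum of independent 0-1 variables, with mean at most $\frac pq\sum_w|\Gamma(w)\cap U|\le p\Delta^2/q\le p\Delta$. By the Chernoff bound,
\[
\Pr[\,\overline{\good}\mid Y\,]\le\eta_1\triangleq(\Delta+1)\e^{-p\Delta/3}.
\]
As this holds for every $Y$, and $Y'\sim\mu$, Cauchy--Schwarz gives
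\begin{equation}\label{eq:atypical}
\E{f(Y)g(Y')\one{\overline{\good}}}\le\E{f(Y)^2\one{\overline{\good}}}^{1/2}\|g\|\le\sqrt{\eta_1}\,\|f\|\,\|g\|.
\end{equation}

\paragraph{Crowding is rare.}
Now fix an outcome of $\F$ in $\good$. Every list has $|L_u|\ge q-(1+2p)\Delta\ge q/3$. Let $Z=q-|Y(J)|$ count the colors missed by $\xi$. By the AM--GM inequality and the bound $(1-1/\ell)^\ell\ge\e^{-\ell/(\ell-1)}$, for large $\Delta$,
\begin{equation}\label{eq:mean}
\begin{split}
\E{Z\mid\F}=\sum_{b\in[q]}\ \prod_{u\in J:\,b\in L_u}\left(1-\frac1{|L_u|}\right)
&\ge q\prod_{u\in J}\left(1-\frac1{|L_u|}\right)^{|L_u|/q}\\
&\ge q\,\e^{-\Delta/(q-3)}\ge(\e^{-r}-p)q .
\end{split}
\end{equation}
If $v$ is crowded, then $Z\le|A(Y,v)|+|Y(U\setminus J)|\le(\e^{-r}-2p)q$. McDiarmid's inequality therefore gives
\[
\Pr[f(Y)\ne0\mid\F]\le\e^{-2p^2q^2/\Delta}\le\e^{-2p^2q}.
\]

\paragraph{Combining the estimates.}
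With the same outcome of $\F$ fixed, write $f(Y)=F(\xi)$. Each $u\in J$ lies in $R$ independently with probability $p|L_u|/q\ge p/3$. By~\eqref{eq:erased}, we may average over the coordinates in $R$ without affecting $g(Y')$. Then Cauchy--Schwarz and Lemma~\ref{lem:erasure}, with $k=\lceil\sqrt\Delta\rceil$, give
\[
\E{f(Y)g(Y')\mid\F}=\E{F_R(\xi)g(Y')\mid\F}\le\left(\eta_2\,\E{f(Y)^2\mid\F}\,\E{g(Y')^2\mid\F}\right)^{1/2},
\]
where $\eta_2\triangleq q^{2k}\e^{-2p^2q}+\e^{-pk/3}$. Averaging over $\F$ and using Cauchy--Schwarz once more,
\begin{equation}\label{eq:typical}
\E{f(Y)g(Y')\one{\good}}\le\sqrt{\eta_2}\,\|f\|\,\|g\|.
\end{equation}
For large $\Delta$ and all $q\ge\Delta$ we have $q^{2k}\le\e^{p^2q}$, and so $\eta_2\le\e^{-p^2\Delta}+\e^{-p\sqrt\Delta/3}$. Thus $\sqrt{\eta_1}+\sqrt{\eta_2}\le\exp(-\Delta^{1/3})$ for large $\Delta$. Adding~\eqref{eq:atypical} and~\eqref{eq:typical} proves~\eqref{eq:goal}.\qed

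\section{Coupling with the Stationary Chain}\label{sec:final}
In Theorem~\ref{thm:main2} we may assume $\delta\le0.3$, since decreasing $\delta$ only weakens the hypothesis on $q$. It therefore follows from the next statement.

\begin{theorem}\label{thm:trianglefree}
Let $0<\delta\le0.3$ and $p=\frac{\delta}{30}$. There is $\Delta_0(\delta)$ such that if $G$ is triangle-free, $\Delta\ge\Delta_0(\delta)$ and $q\ge(\alpha^*+\delta)\Delta$, then $\tau(\epsilon)\le\left\lceil\frac1{p^2}\ln\frac{2n}\epsilon\right\rceil$.
\end{theorem}
\begin{proof}
Put $a=\e^{-r}-4p\in[0,1]$. We first check that $M_a$ contracts. The increasing function $x\mapsto\e^{-1/x}-1/x$ vanishes at $\alpha^*$. On $[\alpha^*,2.1]$ its derivative is $(1+\e^{-1/x})/x^2\ge1.5/2.1^2>1/3$. Since $1/r\ge\alpha^*+\delta$, we get $\e^{-r}-r\ge\delta/3=10p$. Also $r\le4/7$, so $1+r+r^2\le2$. By~\eqref{eq:rowsum},
\begin{equation}\label{eq:contract}
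\rho(a)\le1-p\left(\e^{-r}-r-4p(1+r+r^2)\right)\le1-2p^2 .
\end{equation}

Run the coupling of Section~\ref{sec:general} from an arbitrary $X_0$ and from $Y_0\sim\mu$, and let $D_t=X_t\oplus Y_t$. Let $\kappa_t(v)\in\{0,1\}$ indicate that $v$ is crowded in $Y_t$. If $\kappa_t(v)=0$, Lemma~\ref{lem:step} applies with $M_a$. If $\kappa_t(v)=1$, it applies with $M_0$, and $M_0\le2M_a$ entrywise because $1\le2(1-p)$. In either case,
\begin{equation}\label{eq:onestep}
\Pr[v\in D_{t+1}\mid X_0,Y_0,\dots,X_t,Y_t]\le2^{\kappa_t(v)}\sum_{u\in D_t}M_a(v,u).
\end{equation}

To absorb the factors of $2$, define
\[
K_0(v)=0,\qquad K_{t+1}(v)=\kappa_t(v)+\max_{u\in B_2(v)}K_t(u),\qquad h_t(v)=\E{2^{-K_t(v)}\one{v\in D_t}}.
\]
The value $K_{t+1}(v)$ is determined by $Y_0,\dots,Y_t$, and $K_{t+1}(v)\ge\kappa_t(v)+K_t(u)$ whenever $M_a(v,u)>0$. Multiplying~\eqref{eq:onestep} by $2^{-K_{t+1}(v)}$ and taking expectations therefore gives $h_{t+1}\le M_ah_t$ entrywise. Since $h_0\le1$, inequality~\eqref{eq:contract} yields $h_T(v)\le\e^{-2p^2T}$. Hence
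\begin{equation}\label{eq:split}
\Pr[v\in D_T]\le2^{p^2T}h_T(v)+\Pr[K_T(v)>p^2T]\le\e^{-p^2T}+\Pr[K_T(v)>p^2T].
\end{equation}

Unrolling the definition, $K_T(v)$ is the maximum of $\sum_{t<T}\kappa_t(v_t)$ over all sequences $v_0,\dots,v_{T-1}=v$ in which consecutive vertices are within distance $2$. There are at most $(\Delta^2+1)^T$ such sequences, and at most $2^T$ choices for the set of times $t$ with $\kappa_t(v_t)=1$. Theorem~\ref{thm:uniformity} and a union bound give
\[
\Pr[K_T(v)>p^2T]\le\left(2(\Delta^2+1)\exp(-p^2\Delta^{1/3})\right)^T\le\e^{-p^2T},
\]
provided that $\Delta$ is large in terms of $p=\delta/30$. Together with~\eqref{eq:split} and~\eqref{eq:coupling}, this shows $d_{\mathrm{TV}}(X_T,\mu)\le2n\,\e^{-p^2T}$ for every $T\ge1$ and every initial coloring.
\end{proof}

\end{document}
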